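\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tV}{\widetilde{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\large\bf Small-data blow-up and the sharp damping threshold for the Timoshenko system: the case of equal wave speeds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Small solutions of the quasilinear Timoshenko system on the line are known to be global for each fixed damping coefficient $\gamma>0$. We determine how much damping is needed when the wave speeds are equal and the bending law is genuinely nonlinear. For $\gamma=0$ the system is conservative and dispersive. Nevertheless, we construct smooth compactly supported data, arbitrarily small in any prescribed Sobolev space, whose solutions blow up in finite time. For every integer $s\geq3$, the largest ball of $H^s$ on which all solutions are global has radius $\gamma^{1/2+o(1)}$ as $\gamma\to0$, and the shortest lifespan of undamped solutions of size $\ve$ is $\ve^{-2+o(1)}$. The lower bounds rest on bilinear estimates. The blow-up is caused by a periodic exchange between bending and shear waves, which turns a compression of mean zero into exponential growth of the frequency.
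\end{abstract}

\section{Introduction}
The subject of this paper is the nonlinear Timoshenko system
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
\varphi_{tt}-(\varphi_x-\psi)_x=0,\\[1mm]
\psi_{tt}-\sigma(\psi_x)_x-(\varphi_x-\psi)+\gamma\psi_t=0,
\end{array}\right.\qquad t\geq0,\ x\in\R,
\end{equation}
for the deflection $\varphi$ of a beam and the rotation $\psi$ of its cross sections. The bending law $\sigma$ is smooth with $\sigma'>0$, and $\gamma\geq0$. We assume throughout that the two linear wave speeds agree, that is, $\sigma'(0)=1$. As in \cite{IHK}, the unknown
$U=(v,u,z,y)^\top=(\varphi_x-\psi,\varphi_t,\psi_x,\psi_t)^\top$ turns \eqref{1.1} into
\begin{equation}\label{1.2}
\left\{\begin{array}{ll}
v_t-u_x+y=0,&u_t-v_x=0,\\[1mm]
z_t-y_x=0,&y_t-\sigma(z)_x-v+\gamma y=0,
\end{array}\right.\qquad U|_{t=0}=U_0 .
\end{equation}

\subsection{Known results}
For $\gamma>0$, the linear decay structure was found by Ide, Haramoto and Kawashima \cite{IHK}. It became a basic example in the theory of non-symmetric relaxation \cite{UDK}. Ide and Kawashima \cite{IK} obtained global small solutions of \eqref{1.2} in Sobolev spaces. Mori, Xu and Kawashima \cite{MXK}, whose work is our starting point, proved global existence for $\|U_0\|_{B^{3/2}_{2,1}}\leq\delta_0$, together with optimal decay rates. Unequal speeds are treated in \cite{XMK}. In these theorems $\gamma>0$ is fixed, and the admissible size of the data depends on it in an unspecified way.

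It is not clear from these works whether damping is needed at all. For $\gamma=0$ the linearized system is dispersive, with frequencies $\pm\frac12\pm(\xi^2+\frac14)^{1/2}$; see Chen \cite{C} for its large-time behavior and for the linear limit $\gamma\to0$. Dispersion of Klein--Gordon type can defeat the steepening mechanism of Lax \cite{L} and John \cite{J}. It gives global solutions for small localized data in \cite{D,GHZ}, and enhanced lifespans for Sobolev data in \cite{HIT}. In the other direction, Maspero and Murgante \cite{MM}, and Langella, Maspero, Murgante and Terracina \cite{LMMT}, obtained large but finite growth of Sobolev norms for quasilinear dispersive equations on the circle. We know of no earlier blow-up result for \eqref{1.2} with data that are small in high Sobolev norms.

\subsection{Main results}
Let $T^*(U_0,\gamma)$ be the lifespan of the classical solution of \eqref{1.2}. The direct energy method gives $T^*=\infty$ for data of size $c\gamma$. Our first theorem admits much larger data.

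\begin{thm}\label{thm1}
Let $s\geq3$ be an integer. There are $c_0,\ve_0,C>0$ with the following property. Suppose that $0\leq\gamma\leq1$, $\|U_0\|_{H^s}\leq\ve\leq\ve_0$, $0<T\leq\infty$ and
\begin{equation}\label{1.3}
\ve^2\,|\log\ve|\,\min\{T,\gamma^{-1}\}\leq c_0 .
\end{equation}
Then $T^*(U_0,\gamma)\geq T$, and $\|U(t)\|_{H^s}\leq C\ve$ for $0\leq t<T$.
\end{thm}

The next theorem is the main result.

\begin{thm}\label{thm2}
Suppose that $\sigma''(0)\neq0$. Let $s\in\mathbb N$ and $\kappa>0$. There are $\al_0,C>0$ such that, whenever $0<\al\leq\al_0$ and $0\leq\gamma\leq\al^{1+\kappa}$, one can find $U_0\in C_c^\infty(\R)$ with
$$
\|U_0\|_{C^s}\leq C\al,\qquad \operatorname{supp}U_0\subset\{|x|\leq C\al^{-1-\kappa}\},\qquad T^*(U_0,\gamma)\leq\al^{-1-\kappa}.
$$
The solution satisfies $\limsup_{t\to T^*}\|U_x(t)\|_{L^\infty}=\infty$.
\end{thm}

Define the threshold for global existence and the minimal undamped lifespan by
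\begin{align*}
\delta_s(\gamma)&=\sup\{\delta\geq0:\ T^*(U_0,\gamma)=\infty\ \text{whenever}\ \|U_0\|_{H^s}\leq\delta\},\\
\mathcal T_s(\ve)&=\inf\{T^*(U_0,0):\ \|U_0\|_{H^s}\leq\ve\}.
\end{align*}
The data of Theorem \ref{thm2} have $H^s$ norm $O(\al^{(1-\kappa)/2})$. Since $\kappa$ is arbitrary, the exponents in the two theorems match.

\begin{cor}\label{cor1}
Let $\sigma''(0)\neq0$ and let $s\geq3$ be an integer. Then $\delta_s(0)=0$. Moreover, for each $\kappa>0$ and all sufficiently small $\gamma,\ve>0$,
$$
c\Big(\frac{\gamma}{|\log\gamma|}\Big)^{1/2}\leq\delta_s(\gamma)\leq\gamma^{\frac12-\kappa},
\qquad
\frac{c}{\ve^{2}|\log\ve|}\leq\mathcal T_s(\ve)\leq\ve^{-2-\kappa}.
$$
\end{cor}

\begin{rem}
Thus the global existence theorem of \cite{MXK} fails for $\gamma=0$, however much regularity is added, and its constant satisfies $\delta_0\leq\gamma^{1/2-o(1)}$. For $\gamma=0$ the blow-up data can also be made arbitrarily small in $W^{s,p}$ for any $p>1$, and in $\langle x\rangle^{-\mu}H^s$ for any $\mu<1/2$. We do not decide whether blow-up occurs for more strongly localized data, for $\sigma''(0)=0$, or for unequal speeds. Nor do we determine the exact exponent of $\delta_0$ in $B^{3/2}_{2,1}$.
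\end{rem}

\begin{rem}
The blow-up has two stages. First, a wave train of amplitude $\al$ (the \emph{pump}) is arranged so that $z\approx-\al(x-t)\cos\nu t$ near the line $x=t$. It alternately compresses and stretches short bending waves near that line, and has no such effect on shear waves. Because the speeds are equal, a short packet can pass from one family to the other. We choose a packet that is a bending wave during compression and a shear wave during stretching, so its frequency grows exponentially. Then a very weak second wave (the \emph{detuner}) separates the two speeds. This switches off the dispersion of the packet, which breaks as in Burgers' equation.

Frequency growth driven by an effective transport field also underlies \cite{MM,LMMT}, where it is produced by resonant Fourier modes. Our last step uses the Riccati equations of \cite{L,J}. The proof of Theorem \ref{thm1} combines the dissipation functional of \cite{MXK} with density-flux identities and interaction functionals, used in the manner of Ifrim and Tataru \cite{IT}.
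\end{rem}

Sect.~\ref{s2} collects reformulations of the system and standard tools. Theorem \ref{thm1} is proved in Sect.~\ref{s3}, and Theorem \ref{thm2} in Sect.~\ref{s4}. These two sections are independent, and each has its own auxiliary notation. The pump is constructed in Sect.~\ref{s5} (Appendix).

We write $f\lesssim g$ if $f\leq Cg$ with $C$ independent of $\ve,\al,\gamma$ and time, and $f\approx g$ if also $g\lesssim f$. Further, $\langle\lambda\rangle=1+|\lambda|$ and $a_+=\max\{a,0\}$.

\section{Tools}\label{s2}
Put $g(z)=\sigma(z)-\sigma(0)-z$ and $f=g(z)_x-\gamma y$. Define matrices by
$$AU=-(u,v,y,z)^\top,\qquad L_0U=(y,0,0,-v)^\top,\qquad QU=(0,0,z,y)^\top .$$
Then \eqref{1.2} reads
\begin{equation}\label{2.1}
U_t+AU_x+L_0U=fe_4 .
\end{equation}
With $q=z+iu$ and $p=y+iv$, this is
\begin{equation}\label{2.2}
q_t=p_x,\qquad p_t=q_x-ip+f .
\end{equation}
Let $\check z=\int_0^z\sqrt{\sigma'}$ and $\check U=(v,u,\check z,y)^\top$. Write $\sqrt{\sigma'(z)}=1+b$, so that $b=b(\check z)=\frac12\sigma''(0)\check z+O(\check z^2)$. We obtain the symmetric system
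\begin{equation}\label{2.3}
\check U_t+A\check U_x+L_0\check U=-bAQ\check U_x-\gamma ye_4 .
\end{equation}

In the rest of this section, and in Sects.~\ref{s4}--\ref{s5}, we use the coordinates $(t,X)$ with $X=x-t$. The Riemann invariants and their speeds are
$$V=\tfrac12(\check z-y,\ u-v,\ \check z+y,\ u+v),\qquad(\lambda_1,\dots,\lambda_4)=(b,\,0,\,-2-b,\,-2).$$
With $D_j=\pa_t+\lambda_j\pa_X$ and $b=b(V_1+V_3)$, we have
\begin{equation}\label{2.4}
\begin{aligned}
D_1V_1&=-D_3V_3=\tfrac12(V_2-V_4)-\tfrac\gamma2(V_1-V_3),\\
D_4V_4&=-D_2V_2=\tfrac12(V_1-V_3).
\end{aligned}
\end{equation}

We recall the local theory (see \cite{M}). Data in $H^s$, $s\geq2$, give a unique solution in $C([0,T^*);H^s)$, and higher regularity is propagated. If $T^*<\infty$, then $\|U\|_{W^{1,\infty}}$ is unbounded. The energy identity
\begin{equation}\label{2.5}
\frac{d}{dt}\int\Big(\frac{v^2+u^2+y^2}{2}+\Sigma(z)\Big)dx+\gamma\|y\|_{L^2}^2=0,\qquad\Sigma(z)=\int_0^z(\sigma-\sigma(0)),
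\end{equation}
shows that $\|U_x\|_{L^\infty}$ itself is then unbounded. Finite propagation speed will be used in the following form. Suppose that two smooth solutions agree initially to the right of a curve $X(t)$, and that $X'\geq b_+$ along the curve for one of them. Then they continue to agree to the right of the curve.

\begin{lem}\label{lem2.1}
Let $k\geq2$ and $0<\mu\lesssim\al\ll1$. Let $I(t)=[X_-(t),X_+(t)]$ have length at least $1$, with $X_-'\geq\al^{1/2}$, and with $X_+'\leq-3$ or $X_+=\infty$. Let $U$ be a smooth solution of \eqref{1.2}. Let $U^a$ solve \eqref{1.2} up to a residual $R$, with $\|U^a(t)\|_{C^{k+1}(I(t))}\leq\mu$. As long as $n(t)=\|(U-U^a)(t)\|_{H^k(I(t))}\leq\mu$, one has
$$n(t)\leq C_ke^{C_k\mu(t-t_0)}\Big(n(t_0)+\int_{t_0}^t\|R\|_{H^k(I(t'))}\,dt'\Big).$$
\end{lem}
\begin{proof}
Perform the usual $H^k$ estimate for the difference with the symmetrizer $\mathrm{diag}(1,1,\sigma'(z),1)$. The zero-order terms do not involve $z$ and are dissipative. The boundary terms have the good sign, because $b=O(\al)$. All other terms are $O(\mu n^2+n\|R\|_{H^k})$.
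\end{proof}

\begin{lem}\label{lem2.2}
Let $c=1+b$ and $P=(c^{1/2}\pa_XV_1,\ \pa_XV_2,\ -c^{1/2}\pa_XV_3,\ \pa_XV_4)$. Then
\begin{equation}\label{2.6}
D_iP_i=-k_iP_i^2-\gamma_iP_i+\sum_{j\neq i}\beta_{ij}P_j .
\end{equation}
Here $k_1=k_3=b'c^{-1/2}$, $\gamma_1=\gamma_3=\gamma/2$ and $k_2=k_4=\gamma_2=\gamma_4=0$. Each $\beta_{ij}$ is a bounded constant plus $O(|b|)$.
\end{lem}
\begin{proof}
Differentiate \eqref{2.4}. Since $D_1c=2cb'\pa_XV_3$ and $D_3c=-2cb'\pa_XV_1$, the factor $c^{1/2}$ removes the product $\pa_XV_1\pa_XV_3$.
\end{proof}

\section{Global-in-time existence}\label{s3}
By approximation it suffices to estimate $H^\infty$ solutions on a finite interval $[0,T]$. Mixed norms are taken over $[0,T]\times\R$. Set
$$E=\|U\|_{L^\infty H^s},\qquad \mathcal D=\|y\|_{L^2H^s}+\|(v,z_x)\|_{L^2H^{s-1}}+\|u_x\|_{L^2H^{s-2}},$$
and assume that $E$ is small. The first lemma is the Sobolev version of \cite[Lemmas 3.2--3.4]{MXK}.

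\begin{lem}[The dissipation]\label{lem3.1}
$\mathcal D^2\lesssim E^2+\|y\|^2_{L^2H^s}$, uniformly for $0\leq\gamma\leq1$.
\end{lem}
\begin{proof}
In terms of the $L^2$ norm and inner product, \eqref{2.1} gives
\begin{align*}
\tfrac{d}{dt}\big((v,y)+(u,z)\big)&=\|v\|^2-\|y\|^2+(f,v),\\
\tfrac{d}{dt}(z_x,y)&=\|z_x\|^2-\|y_x\|^2+(z_x,v+f),\\
\tfrac{d}{dt}(v,u_x)&=\|u_x\|^2-\|v_x\|^2-(y,u_x).
\end{align*}
Use these in turn for $\pa_x^kU$, with $k\leq s-1$ in the first two and $k\leq s-2$ in the third. The term $\|g(z)_x\|_{L^2H^{s-1}}\lesssim E\mathcal D$ is absorbed.
\end{proof}

\subsection{Decomposition into waves}
Let $J$ be the real skew matrix that represents multiplication of $(q,p)$ by $i$, and put $M=L_0-J/2$. Then $J$ commutes with $A$ and $M$, while $AM=-MA$, $A^2=1$ and $M^2=-1/4$. Hence, with $\omega(\xi)=(\xi^2+1/4)^{1/2}$,
$$\Pi^\pm(\xi)=\frac12\Big(1\pm\frac{\xi A-iM}{\omega(\xi)}\Big)$$
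are complementary orthogonal projections. On their ranges $i\xi A+L_0=\pm i\omega+J/2$. For $\xi\gtrsim1$,
\begin{equation}\label{3.1}
\Pi^\pm(\xi)=\tfrac12(1\pm A)+(\text{a symbol of order }-1),\qquad AQ=QA .
\end{equation}

Fix a small $\theta>0$ and let $\lambda,\mu$ range over $(1+\theta)^{\mathbb Z}$. Choose smooth real cutoffs $\chi_\lambda(\xi)=\chi(\xi/\lambda)$, supported in $[\lambda/(1+\theta),(1+\theta)\lambda]$, with $\sum\chi_\lambda^2=1$ on $(0,\infty)$. We identify symbols with Fourier multipliers. Let $P_\lambda$ have symbol $\chi_\lambda^2(|\xi|)$, and put $P_0=\sum_{\lambda<\ve^2}P_\lambda$. From now on $\lambda,\mu\geq\ve^2$. Define
$$w_\lambda^\pm=\begin{cases}\chi_\lambda\Pi^\pm\check U,&\lambda\geq1,\\ \text{the $(z,u)$ components of }\chi_\lambda\Pi^\pm U,&\lambda<1.\end{cases}$$
Each $w=w^\pm_\lambda$ solves $(\pa_t\pm i\omega+J/2)w=\mathfrak f$, where
\begin{equation}\label{3.2}
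\mathfrak f=-\chi_\lambda\Pi^\pm(bAQ\check U_x+\gamma ye_4)\quad(\lambda\geq1),\qquad
\mathfrak f=\Big(\mp\frac{\xi\chi_\lambda}{2\omega}f,\,0\Big)\quad(\lambda<1).
\end{equation}
For $\lambda\geq1$ put $b_<=P_{\leq\lambda/8}b$, $b_>=b-b_<$ and $G=b_<\langle AQw,w\rangle$. For $\lambda<1$ put $G=0$. Then
\begin{equation}\label{3.3}
\pa_t|w|^2+\pa_x(\mathcal J+G)=F:=2\Re\langle w,\mathfrak f\rangle+\pa_xG,
\end{equation}
where $\mathcal J$ is the Hermitian form in $w$ with symbol $\pm(\omega(\xi)-\omega(\xi'))/(\xi-\xi')$.

We denote by $\cA$ any average over spatial translations with respect to a time-independent probability measure. Subtract $\pm\omega'(\lambda)$ from the symbol of $\mathcal J$ and cut it off to a square of side $O(\theta\lambda)$. The result has a kernel of $L^1$ norm $O(\theta\lambda\omega''(\lambda))$. Therefore
\begin{equation}\label{3.4}
\big|\mathcal J\mp\omega'(\lambda)|w|^2\big|\leq C\theta\lambda\omega''(\lambda)\,\cA|w|^2,
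\end{equation}
with $C$ independent of $\theta$. Put
$$N_\lambda=\sum_\pm\Big(\|w_\lambda^\pm(0)\|_{L^2}^2+\|F\|_{L^1L^1}+\|G\|_{L^1L^1}\Big),$$
so that $\|w_\lambda^\pm\|_{L^\infty L^2}^2\leq N_\lambda$.

For the lowest frequencies we use $w_0=P_0(q-ip_x)$ and $k_0=P_0(q_x+f)$. By \eqref{2.2}, $\pa_tw_0=-i\pa_xk_0$. Thus
\begin{equation}\label{3.5}
\pa_t|w_0|^2-2\pa_x\Im(\bar w_0k_0)=F_0:=-2\Im(\pa_x\bar w_0\,k_0).
\end{equation}
Bernstein's inequality gives
$$\|P_0f\|_{L^2L^2}\lesssim(\gamma+\ve E)\mathcal D,\qquad \|(k_0,P_0v_x)\|_{L^2L^\infty}\lesssim\ve\mathcal D.$$
The real term $|P_0q_x|^2$ does not contribute to $F_0$. It follows that
\begin{equation}\label{3.6}
N_0:=\|w_0(0)\|_{L^2}^2+\|F_0\|_{L^1L^1}+\ve^2\mathcal D^2\lesssim\ve^2+(\gamma+\ve E+\ve^2)\mathcal D^2 .
\end{equation}
Finally, let $z_0=P_0z=\Re w_0-P_0v_x$ and $\cN^2=N_0+\sum_\lambda\langle\lambda\rangle^{2s}N_\lambda$.

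\begin{lem}[The bilinear estimates]\label{lem3.2}
If $\theta$ is small enough, then, uniformly in $h\in\R$,
\begin{align}
\big\||w_\lambda^\pm|\,|w_\mu^{\pm'}(\cdot+h)|\big\|_{L^2L^2}^2&\lesssim\frac{\langle\mu\rangle^{3}}{\min\{1,\lambda\}}N_\lambda N_\mu&&(\lambda\geq\tfrac32\mu),\label{3.7}\\
\|w_\lambda^\pm\,z_0(\cdot+h)\|^2_{L^2L^2}&\lesssim N_\lambda N_0&&(\lambda\geq\tfrac12).\label{3.8}
\end{align}
\end{lem}
\begin{proof}
Let $B$ be the supremum over $h$ of the left side of \eqref{3.7}. Differentiate
$$\iint_{x>x'}|w_\lambda^\pm(t,x)|^2\,|w_\mu^{\pm'}(t,x'+h)|^2\,dx\,dx'$$
by means of \eqref{3.3}, and integrate in time. At frequency $\mu$ we treat $\pa_xG$ as a source. Its $L^1L^1$ norm is $O(\mu N_\mu)$ by Bernstein's inequality. At frequency $\lambda$ we keep $G$ in the flux, where it is multiplied by $|w_\mu^{\pm'}|^2\lesssim\mu N_\mu$. With \eqref{3.4} we obtain
$$(\omega'(\lambda)-\omega'(\mu))B\leq C\theta\big(\lambda\omega''(\lambda)+\mu\omega''(\mu)\big)B+C\langle\mu\rangle N_\lambda N_\mu .$$
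Since $\omega''\approx\langle\xi\rangle^{-3}$, the coefficient on the left dominates both $\lambda\omega''(\lambda)+\mu\omega''(\mu)$ and $\min\{1,\lambda\}\langle\mu\rangle^{-2}$. This gives \eqref{3.7}.

For \eqref{3.8}, repeat the argument with \eqref{3.5}. Now $\omega'(\lambda)\gtrsim1$, and the flux of $|w_0|^2$ contributes at most $CB^{1/2}N_\lambda^{1/2}\ve\mathcal D$. The term $P_0v_x$ is estimated in $L^2L^\infty$.
\end{proof}

The number $\theta$ is now fixed. Below, $(c_\lambda)$ denotes various sequences bounded in $\ell^2$. By a \emph{wave of frequency $\lambda$} we mean a sum of convolutions of the components of $w_\lambda^\pm$, or their conjugates, with measures of bounded total variation. Waves also satisfy \eqref{3.7}--\eqref{3.8}. We call a wave \emph{dissipated} if its $L^2L^2$ norm is at most $c_\lambda\langle\lambda\rangle^{-s}\mathcal D/\min\{1,\lambda\}$.

Let $U_\lambda=P_\lambda\check U$ for $\lambda\geq1$, and $U_\lambda=P_\lambda U$ for $\lambda<1$. Let $z_\lambda$ be its third component. For $\lambda<1$, the functions $\chi_\lambda(z,u)$ and $\chi_\lambda\pa_x(y,v)$ are recovered from $w^+_\lambda+w_\lambda^-$ and $\omega(w_\lambda^+-w_\lambda^-)$. Together with \eqref{3.1}, this shows the following.
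\begin{itemize}
\item $U_\lambda$ is a wave for $\lambda\geq1/2$.
\item $z_\lambda$ and $\langle\lambda\rangle^{-1}\pa_xQU_\lambda$ are dissipated waves for all $\lambda$.
\item $w_\lambda^\pm$ is dissipated for $\lambda<1$. For $\lambda\geq1$, so are $Qw_\lambda^\pm$ and $\lambda^{-1}w_\lambda^\pm$.
\end{itemize}

Call $\lambda_1\leq\lambda_2\leq\lambda_3$ a \emph{triad} if the symbols of the $P_{\lambda_j}$ are nonzero at three points with sum zero. In that case $\lambda_3\geq\frac32\lambda_1$ and $\lambda_2\approx\lambda_3$. Take arbitrary translates $\phi_j$ of dissipated waves with these frequencies. Applying \eqref{3.7} to $\phi_1\phi_3$, we get
\begin{equation}\label{3.9}
\|\phi_1\phi_2\phi_3\|_{L^1L^1}\lesssim\frac{\langle\lambda_1\rangle^{3/2-s}\langle\lambda_3\rangle^{-2s}}{\min\{1,\lambda_3\}^{3/2}}\,c_{\lambda_1}c_{\lambda_2}c_{\lambda_3}\,\cN^2\mathcal D .
\end{equation}
We also note that, because $s>5/2$,
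\begin{equation}\label{3.10}
\sum_{\mu\geq\ve^2}\langle\mu\rangle^{5/2-s}c_\mu\lesssim|\log\ve|^{1/2}.
\end{equation}

\subsection{A priori estimates}
Write $F=F^\gamma+F'$, where $F^\gamma$ is the contribution of $\gamma y$ in \eqref{3.2}.

\begin{lem}[The source terms]\label{lem3.3}
One has $\sum_{\lambda,\pm}\langle\lambda\rangle^{2s}\|F^\gamma\|_{L^1L^1}\lesssim\gamma\mathcal D^2$ and
$$\sum_{\lambda,\pm}\langle\lambda\rangle^{2s}\|(F',G)\|_{L^1L^1}\lesssim\Xi:=|\log\ve|^{1/2}\cN^2\mathcal D+(\ve+E+\cN)^2\mathcal D^2 .$$
\end{lem}
\begin{proof}
Decompose
$$z=z_0+\sum z_\mu+z^\sharp,\qquad b=\tfrac12\sigma''(0)\Big(z_0+\sum z_\mu\Big)+b^\sharp .$$
The remainders $z^\sharp=P_{\geq1}(z-\check z)$ and $b^\sharp$ are quadratic in $z$, so
\begin{equation}\label{3.11}
|b^\sharp|+|b^\sharp_x|\lesssim E\cA|z|,\qquad\|z^\sharp\|_{L^2H^s}+\|b_x^\sharp\|_{L^2H^{s-1}}\lesssim E\mathcal D .
\end{equation}

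\underline{\it Step 1: Low frequencies.} Let $\lambda<1$. The multiplier in \eqref{3.2} has a kernel of $L^1$ norm $O(\lambda)$, and $\|\lambda w\|_{L^2L^2}\leq c_\lambda\mathcal D$. This proves the bound for $F^\gamma$.

In $g(z)_x$, the cubic part and the terms containing $z^\sharp$ are $O(E^2\mathcal D)$ in $L^2L^2$. After applying $\chi_\lambda$, the quadratic terms containing $z_0$ are $O(c_\lambda\ve E\mathcal D)$, because frequencies $O(\ve^2)$ are $O(\ve E)$ in $L^\infty$. What remains is a sum over triads $\{\lambda,\mu,\mu'\}$ of terms $\lambda^2|w|\,\cA|z_\mu z_{\mu'}|$. Since $\lambda^2\leq\min\{1,\lambda_3\}^{3/2}$, the bounds \eqref{3.9}--\eqref{3.10} show that the total is $O(\Xi)$.

\underline{\it Step 2: High frequencies, contribution of $b_>$.} Let $\lambda\geq1$. By \eqref{3.1},
$$|\langle w,\chi_\lambda\Pi^\pm Q\phi\rangle|\lesssim(|Qw|+\lambda^{-1}|w|)\,\cA|\chi_\lambda\phi|,$$
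and the first factor is dissipated. This settles $F^\gamma$.

Now take $\phi=b_>AQ\check U_x$. We have $Q\check U_x=\sum\pa_xQU_\mu+O_{L^\infty}(E^2+\ve E)$ and $\|b_>\|_{L^2L^2}\leq c_\lambda\lambda^{-s}\mathcal D$. Hence the $L^\infty$ remainder contributes $O(\Xi)$. By \eqref{3.11}, so does $b^\sharp$. We are left with products of three dissipated waves, multiplied by $\lambda^{2s}\langle\mu\rangle$ and summed over triads $\{\lambda,\mu,\mu'\}$ with $\mu'\gtrsim\lambda$. In such a triad, either $\mu=\lambda_1$ or $\lambda\approx\lambda_1$. In both cases
$$\lambda^{2s}\langle\mu\rangle\lesssim\langle\lambda_1\rangle\langle\lambda_3\rangle^{2s},$$
and \eqref{3.9}--\eqref{3.10} apply again.

\underline{\it Step 3: High frequencies, contribution of $b_<$.} Put $U'=\sum_{\lambda/2\leq\lambda'\leq2\lambda}P_{\lambda'}\check U$. Then
$$\chi_\lambda\Pi^\pm(b_<AQ\check U_x)=b_<AQw_x+[\chi_\lambda\Pi^\pm,b_<]AQU'_x+b_<\chi_\lambda[\Pi^\pm,AQ]U'_x .$$
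In $F'$ the first term combines with $\pa_xG$ to give $\pa_xb_<\langle AQw,w\rangle$. Both commutators gain a factor $\lambda^{-1}$, the second one by \eqref{3.1}. So $G$ and the present part of $F'$ are bounded by averages of products of translates of
$$|b_<|+|\pa_xb_<|,\qquad |U'|,\qquad |QU'|+|Qw| .$$
The last factor is at most $c_\lambda\lambda^{-s}\mathcal D$ in $L^2L^2$. In the second factor we may replace $P_{\lambda'}\check U$ by the wave $U_{\lambda'}$. This matters only for $\lambda\leq2$ and costs $O(E^2\mathcal D^2)$.

By Lemma \ref{lem3.2} and \eqref{3.10}, the product of $U_{\lambda'}$ with any translate of
$$m:=|z_0|+\sum_{\mu\leq\lambda/7}\langle\mu\rangle|z_\mu|$$
is at most $|\log\ve|^{1/2}c_\lambda\lambda^{-s}\cN^2$ in $L^2L^2$. Finally, \eqref{3.11} gives
$$|b_<|+|\pa_xb_<|\lesssim\cA m+E\cA|z'|,\qquad z'=z^\sharp+\sum_{\mu>\lambda/7}z_\mu,$$
where the averages of the summands of $m$ may be taken separately. Since $\|z'\|_{L^2L^\infty}\lesssim\mathcal D$, the total contribution is $O(\Xi)$.
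\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm1}.}}
Integrate \eqref{3.3} for $\lambda\geq1$ and sum over the two signs. The damping terms add up to $-2\gamma\|\chi_\lambda y\|^2_{L^2L^2}$. Together with \eqref{2.5} and Lemma \ref{lem3.3}, this yields $E^2+\gamma\|y\|_{L^2H^s}^2\lesssim\ve^2+\Xi$. By Lemmas \ref{lem3.1} and \ref{lem3.3} and by \eqref{3.6},
$$E^2+\gamma\mathcal D^2+\cN^2\lesssim\ve^2+\Xi .$$
Suppose that $E$ and $|\log\ve|^{1/2}\mathcal D$ are at most a small constant $c_1$. Then $\Xi$ can be absorbed, and $E^2+\gamma\mathcal D^2\lesssim\ve^2$. Also $\mathcal D^2\lesssim TE^2$. Hence \eqref{1.3} gives $|\log\ve|\mathcal D^2\lesssim c_0$. For small $c_0$ and $\ve_0$ both assumptions are improved, and the theorem follows by continuity in $T$. \hfill$\square$

\section{Finite-time blow-up}\label{s4}
Multiplying $U$ by a constant, we may assume $\sigma''(0)=2$. Thus $b=z+O(z^2)$. We may also assume $\kappa=7\eta$ with $0<\eta\leq1/50$. For a large number $K$, put
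\begin{equation}\label{4.1}
\Lambda=\pi K|\log\al|,\qquad T=\Lambda/\al,\qquad T_1=\al^{-1-7\eta},\qquad Z=\al^{K+15}.
\end{equation}
Then $\gamma T_1\leq1$, and we must produce blow-up by time $T_1$. The parameters are chosen in this order: $K$, depending on $s$; then $\delta$ and $\nu$ in Lemma \ref{lem4.2}; then $M$ in Lemma \ref{lem4.3}; and finally $\al$. Implicit constants may depend on all of these except $\al$, unless we say otherwise.

The pump is given by the next lemma, which is proved in the Appendix.

\begin{lem}\label{lem4.1}
Let $\nu\in(0,1/4)$ be transcendental and let $M\in\mathbb N$. For small $\al$ there is a smooth function $U^p$ on $\{t\geq0,\ X\geq-2\al^{-3/4}\}$, vanishing for $t+X/2\geq T+2/\al$, with the following properties.
\begin{itemize}
\item[(i)] For each fixed $k$ and small $\al$, $\|U^p\|_{C^k}\leq C_k\al$, where $C_k$ is independent of $M$. Moreover, $U^p$ solves \eqref{1.2} up to $O(\al^M)$ in $C^k$.
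\item[(ii)] $z^p(t,0)=0$ for all $t$.
\item[(iii)] The function $a(t)=-\pa_Xz^p(t,0)$ satisfies $|a|\leq2\al$. For arguments in $[0,T]$,
$$a(t)=\al\cos\nu t+O(\al^{1+\eta}),\qquad a(t+2\pi/\nu)-a(t)=O(\al^{2+\eta}).$$
\end{itemize}
\end{lem}

In particular, $S:=\int_0^\infty a_+\,dt=K|\log\al|+O(1)$. We introduce scales for the position, the wavelength and the gradient of the packet:
\begin{equation}\label{4.2}
\ell(t)=\al^{20}\exp\Big(-\int_0^ta_+\Big),\qquad h(t)=\al\ell(t),\qquad G(t)=\al^{1+5\eta}\frac{\ell_1^2}{\ell(t)^2}.
\end{equation}
Here $\ell_1=\ell(\infty)\approx\al^{K+20}=\al^5Z$. These functions are constant for $t\geq2T$.

\subsection{Amplification in a linear model}
Near $X=0$, small right-moving perturbations of the pump are described by
\begin{equation}\label{4.3}
\pa_tW_1-\pa_X(a(t)XW_1)=\tfrac12W_2,\qquad\pa_tW_2=-\tfrac12W_1 .
\end{equation}
No solution is compressed by more than the factor $e^S$. We now show that this bound is almost attained. It is this near optimality that will let us control the errors by a plain energy estimate.

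\begin{lem}\label{lem4.2}
One can choose $\nu$, independently of $M$, so that the following holds for small $\al$. There are a time $t_2\in[\al^{-1-\eta},\al^{-1-\eta}+\pi]$ and a smooth real solution $W$ of \eqref{4.3} such that
\begin{gather}
\operatorname{supp}W(0)\subset[-\al^{19},-\al^{20}],\qquad\operatorname{supp}W(t)\subset(-\infty,-\ell(t)],\label{4.4}\\
h(t)^{k-3/2}\|\pa_X^kW(t)\|_{L^2}\lesssim G(t)\quad\text{for each }k\geq0,\label{4.5}\\
\pa_XW_1(t_2,X_*)\leq-4\al^{1+6\eta}\quad\text{for some }X_*\in[-\ell_1/\al,0].\label{4.6}
\end{gather}
\end{lem}
\begin{proof}
Put $\Psi(t,Y)=e^YW(t,-e^Y)$. Then \eqref{4.3} becomes
\begin{equation}\label{4.7}
\pa_t\Psi=a(t)Q_0\pa_Y\Psi+N\Psi,\qquad Q_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad N=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
After a Fourier transform in $Y$, its propagator is a unitary matrix $\cU(t,\xi)$. For $r\in\R$, the Hermitian matrix $rQ_0-iN$ has eigenvalues $\mu_\pm(r)=\frac12(r\pm\sqrt{1+r^2})$. Let $\mathbf e(r)$ be a smooth unit eigenvector for $\mu_+$. Then $|Q_0\mathbf e(r)|^2=\frac12(1+r/\sqrt{1+r^2})$, and so
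\begin{equation}\label{4.8}
0\leq r_+-r|Q_0\mathbf e(r)|^2\leq\tfrac12 .
\end{equation}
Let $\delta>0$ be small, and write $\varrho=\al\xi$.

\underline{\it Step 1: Adiabatic motion.} We claim that there are $\nu$ and an open interval $I\subset(1/\delta,2/\delta)$ such that
\begin{equation}\label{4.9}
\operatorname{dist}\big(\cU(t,\xi)\mathbf e(\varrho),\ \mathbb C\,\mathbf e(\varrho\cos\nu t)\big)\leq\delta\qquad(0\leq t\leq T,\ \varrho\in I).
\end{equation}
First replace $a$ by $\al\cos\nu t$ and consider a single period. The gap $\mu_+-\mu_-$ is at least $1$. By the adiabatic theorem \cite{K}, each eigenvector is therefore carried, up to $O_\delta(\nu)$, to its parallel transport multiplied by $\exp(i\int\mu_\pm dt)$. The path $\varrho\cos\nu t$ retraces itself, so parallel transport over a period is trivial. Thus the period matrix $\mathcal M$ is within $O_\delta(\nu)$ of a unitary matrix with eigenvectors $\mathbf e(\varrho)$ and $\mathbf e(\varrho)^\perp$, whose two phases differ by
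$$\frac1\nu\int_0^{2\pi}\sqrt{1+\varrho^2\cos^2\phi}\,d\phi .$$
The integral is strictly increasing in $\varrho$. For small transcendental $\nu$ we can therefore choose $I$ so that this difference is close to $\pi$ modulo $2\pi$. The eigenvalues of $\mathcal M$ are then at distance at least $1$, and one of its eigenlines is within $O_\delta(\nu)$ of $\mathbb C\mathbf e(\varrho)$.

Now return to the true coefficient $a$. By Lemma \ref{lem4.1}(iii), the propagator within each period changes by $O(\al^\eta)$. The successive period matrices satisfy $\mathcal M_{j+1}-\mathcal M_j=O(\al^{1+\eta})$. Let $\mathcal P_j$ be the spectral projection of $\mathcal M_j$ onto the eigenline close to $\mathbb C\mathbf e(\varrho)$. Since $\mathcal M_j$ is unitary and commutes with $\mathcal P_j$, every unit vector $\phi$ satisfies
$$|(1-\mathcal P_{j+1})\mathcal M_j\phi|\leq|(1-\mathcal P_j)\phi|+O(\al^{1+\eta}).$$
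There are $O(\Lambda/\al)$ periods, so these errors add up to $o(1)$ as $\al\to0$. This proves \eqref{4.9} for small $\nu$.

\underline{\it Step 2: Displacement.} For $t\geq2T$, Duhamel's formula gives $\pa_\xi\cU=i\,\cU B$, where
$$B(\xi)=\int_0^\infty a(t')\,\cU(t',\xi)^*Q_0\,\cU(t',\xi)\,dt' .$$
As Hermitian matrices, $0\leq S-B\leq\int|a|\leq3\Lambda$. By \eqref{4.8} and \eqref{4.9}, we have $\langle(S-B)\mathbf e(\varrho),\mathbf e(\varrho)\rangle\leq C\delta\Lambda$ for $\varrho\in I$. Consequently
\begin{equation}\label{4.10}
|(S-B(\xi))\mathbf e(\varrho)|\leq C\delta^{1/2}\Lambda\qquad(\varrho\in I).
\end{equation}
Here and in Step 3, $C$ is an absolute constant.

\underline{\it Step 3: Choice of the packet.} Take $\phi$ with $\hat\phi\in C_c^\infty(I)$ and $\|\phi\|_{L^2}=1$. Put $d=\delta^{1/4}\Lambda$, $Y_1=\log\ell_1+d$ and $t'=\al^{-1-\eta}$. For $j=1,2$ define
$$\Phi_j=\al^{-1/2}\phi\Big(\frac{Y-Y_1}{\al}\Big)e_j,\qquad\widehat\Theta_j=\mathcal P(\al\xi)\,\cU(t',\xi)^*\widehat\Phi_j ,$$
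where $\mathcal P(\varrho)$ is the orthogonal projection onto $\mathbf e(\varrho)$. Since $\mathcal P$ has trace one, $\|\Theta_1\|_{L^2}^2+\|\Theta_2\|^2_{L^2}=1$. Fix $j$ with $\|\Theta_j\|_{L^2}^2\geq1/2$.

Multiplication by $Y$ corresponds to $i\pa_\xi$, and $i\pa_\xi\cU^*=B\cU^*$. Hence the Fourier transform of $(Y-Y_1-S)\Theta_j$ is
$$\mathcal P(B-S)\cU^*\widehat\Phi_j+O_{L^2}(\al).$$
By \eqref{4.10}, $\|(Y-Y_1-S)\Theta_j\|_{L^2}\leq C\delta^{1/2}\Lambda$. Let $\Psi$ solve \eqref{4.7} with
$$\Psi(0)=\chi\Big(\frac{Y-Y_1-S}{d}\Big)\Theta_j,$$
where $\chi\in C_c^\infty(-1,1)$, $0\leq\chi\leq1$, and $\chi=1$ on $[-\frac12,\frac12]$. Then $\|\Psi(0)-\Theta_j\|_{L^2}\leq C\delta^{1/4}$. Fix $\delta$ so small that $C\delta^{1/4}\leq1/4$ and $e^{2d}\leq\al^{-\eta/2}$. By unitarity,
$$|(\Psi(t'),\Phi_j)_{L^2}|\geq\|\Theta_j\|_{L^2}^2-\tfrac14\geq\tfrac14 .$$

\underline{\it Step 4: Return to the variable $X$.} If $j=1$, put $t_2=t'$. If $j=2$, put $t_2=t'+\pi$; then $\Psi_1(t_2)=\Psi_2(t')$, because $a=0$ at these times. The function $\phi$ is the derivative of a Schwartz function, and $\|\pa_Y^k\Psi(t)\|_{L^2}\lesssim\al^{-k}$ for all $t$. An integration by parts in the last inequality therefore gives
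$$\sup_{|Y-Y_1|\leq1}|\pa_Y\Psi_1(t_2,Y)|\gtrsim\al^{-3/2},\qquad\text{while}\quad\|\Psi(t_2)\|_{L^\infty}\lesssim\al^{-1/2}.$$
Let $W(t,-e^Y)$ be the real or the imaginary part of $\pm\al^{5/2+5\eta}\ell_1^2e^{-Y}\Psi(t,Y)$. For a suitable choice, $-\pa_XW_1(t_2)\gtrsim\al^{1+5\eta}e^{-2d}$ at some point with $|Y-Y_1|\leq1$. This is \eqref{4.6}.

The support of $\Psi(0)$ lies in $[\log\al^{20},\log\al^{20}+2d]$. Its left end moves to the left with speed at most $a_+$. This gives \eqref{4.4}. Finally, \eqref{4.5} follows from $\pa_X=-e^{-Y}\pa_Y$, since $e^Y\geq\ell(t)$ on the support.
\end{proof}

\subsection{The background solution}
Put $t_1=t_2-\al^8$. Choose a smooth function $0\leq\zeta\leq1$, supported in $[t_1,2T_1]$ and equal to $1$ on $[t_2,T_1]$, with $|\zeta^{(k)}|\lesssim\al^{-8k}$.

\begin{lem}\label{lem4.3}
If $K$ and then $M$ are large, there is $U^0_0\in C_c^\infty$, supported in $|X|\lesssim T_1$, with $\|U_0^0\|_{C^s}\lesssim\al$ and the following property. If its solution $U^0$ is smooth on $[0,T_1]$, then for $0\leq t\leq T_1$,
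\begin{equation}\label{4.11}
\|(U^0-U^p)(t)\|_{C^4([-1,1])}\lesssim\al^{30},\qquad z^0(t,0)=Z\zeta(t)+O(\al^{30}Z).
\end{equation}
\end{lem}
\begin{proof}
\underline{\it Step 1: The detuner.} Let $\beta=\frac\gamma2+i(1-\frac{\gamma^2}4)^{1/2}$, $m=-i\beta=1+O(\gamma)$ and $\varpi=m/\Im\beta$. In the variables $q_\gamma=\varpi(z-\bar\beta u)$ and $p_\gamma=\varpi(y-\bar\beta v)$ we have $z=\Re q_\gamma$. The linearized system, damping included, becomes
$$(\pa_t-\pa_X)q_\gamma=\pa_Xp_\gamma,\qquad(\pa_t-\pa_X)p_\gamma=\pa_Xq_\gamma-\beta p_\gamma .$$
Choose a smooth real function $\vartheta$, vanishing on $(-\infty,-\frac14]$, with $\vartheta(\omega)+\vartheta(-\omega)=1$. With $k(\omega)=\omega(\omega+m)/(2\omega+m)$, the formula
$$(q_\gamma,p_\gamma)=\frac Z\pi\int e^{i(\omega t+k(\omega)X)}\Big(1,\frac{\omega}{\omega+m}\Big)\vartheta(\omega)\hat\zeta(\omega)\,d\omega$$
defines a linear solution with $z(t,0)=Z\zeta(t)$. On the support of $\vartheta$,
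$$\Im k=O(\gamma),\qquad \tfrac25\leq\Re k'\leq3,\qquad k^{(j)}=O(\langle\omega\rangle^{-j-1})\quad(j\geq2).$$
Since $\gamma T_1\leq1$, its derivatives up to order $s+6$ are $O(Z\al^{-C_s})$ for $|X|\leq11T_1$. In this proof $C_s$ denotes exponents that depend only on $s$. We fix $K\geq11s+1$ so large that $Z\al^{-C_s}\leq\al^{30}$ for each of them.

Insert the definition of $\hat\zeta$ in the integral. The phase becomes $\omega(t-t')+k(\omega)X$ with $t'\in[t_1,2T_1]$. Its $\omega$-derivative has real part of modulus $\gtrsim t'+|X|$ in each of the regions
\begin{align*}
\mathcal R_1&=\{0\leq t\leq t_1/10,\ -t_1\leq X\leq t_1/5\},\\
\mathcal R_2&=\{0\leq t\leq T_1,\ 10T_1\leq X\leq11T_1\}.
\end{align*}
By repeated integration by parts, the solution and its derivatives are $O(\al^n)$ there for every $n$. Working in $X\geq-2\al^{-3/4}$, we cut the solution off within $\mathcal R_1\cup\mathcal R_2$, so that it vanishes on $\{t\leq t_1/20,\ X\leq t_1/10\}$ and on $\{X\geq11T_1\}$. Call the result $U^d$. It still satisfies $z^d(t,0)=Z\zeta(t)$, and it solves \eqref{1.2} up to $O(Z^2\al^{-C_s})$ in $H^5$.

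\underline{\it Step 2: The exact solution.} Let $U^0_0$ be $(U^p+U^d)(0)$, cut off between $X=-2\al^{-3/4}$ and $X=-\al^{-3/4}$. Put $X_-(t)=-\al^{-3/4}+\al^{1/2}t$, so that $X_-<-1$ on $[0,T_1]$. The pump is supported in $t<2T$, $X<3T$. We apply Lemma \ref{lem2.1} with $k=5$ three times.
\begin{itemize}
\item For $t\leq2T$, take the interval $[X_-(t),t_1/10-3t]$, where $U^d=0$. With $\mu=C\al$, the error is $O(e^{C\Lambda}\al^{M-3})$. The constant in the exponential is independent of $M$. So the error is at most $Z^2$ if $M$ is large.
\item For $t\leq2T$, take $[3T+t,\infty)$, where $U^p=0$. With $\mu=\al^2$, the error is $O(Z^2\al^{-C_s})$. These two intervals cover $[X_-(t),\infty)$.
\item For $2T\leq t\leq T_1$, take $[X_-(t),\infty)$, where $U^p=0$. Again $\mu=\al^2$ is admissible.
\end{itemize}
Thus $U^0-U^p-U^d=O(Z^2\al^{-C_s})$ in $H^5([X_-(t),\infty))$, which implies \eqref{4.11}.
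\end{proof}

\subsection{Nonlinear amplification}
Let $V^0$ be the Riemann invariants of $U^0$, and let $b^0$ be the corresponding value of $b$. Let $U$ be the solution whose Riemann invariants have the initial value
$$V(0)=V^0(0)+W(0).$$
By \eqref{4.5}, $\|W(0)\|_{C^s}\lesssim\al^{2K-21s}\leq\al$. So both $U^0(0)$ and $U(0)$ satisfy the size and support conditions of Theorem \ref{thm2}. From now on \emph{we assume that both solutions are smooth on $[0,T_1]$}, and we seek a contradiction. Write $\tV=V-V^0$ and $\rho_1=\al^{-8}\ell_1$.

\begin{prop}\label{prop4.1}
At time $t_2$ one has $\tV=0$ for $X\geq0$. On $X\geq-\rho_1/2$,
\begin{equation}\label{4.12}
\|\tV\|_{L^2}^2\leq(\al\ell_1)^3,\qquad|\tV|\leq\al\ell_1,\qquad|\pa_X\tV|\leq\al .
\end{equation}
Moreover, $\pa_X\tV_1(t_2,X_*)\leq-3\al^{1+6\eta}$.
\end{prop}
\begin{proof}
\underline{\it Step 1: A shrinking strip.} Let $\epsilon(t)=\sup\{|b^0+aX|:\ |X|\leq\al^{-8}\ell(t)\}$. Lemma \ref{lem4.1} and \eqref{4.11} give
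$$\epsilon\lesssim\al^{-15}\ell^2+\al^{22}\ell+\al^{30}Z+Z\zeta .$$
Hence $\epsilon/h\lesssim\al^4+\al^{-6}\zeta$. Since $t_2-t_1=\al^8$, it follows that
\begin{equation}\label{4.13}
\int_0^{t_2}\frac{\epsilon}{h}\,dt\lesssim\al^2 .
\end{equation}
Next, $2\pa_XV_3^0=b^0z^0_X+(z^0_X+y^0_X)$, and $z_X^p+y_X^p=\pa_tz^p+O(\al^M)$. Using $z^p(t,0)=0$, we find for $|X|\leq\al^{12}$ that
\begin{equation}\label{4.14}
|z^0|+|\pa_Xb^0+a|+|\pa_XV_1^0+a|+|\pa_XV_3^0|\lesssim\al^{13}.
\end{equation}
In addition, $\|V^0\|_{C^3([-1,1])}\lesssim\al$.

The curve $X=-\ell(t)(1-\int_0^t\epsilon/\ell)$ has speed $a_+|X|+\epsilon\geq(b^0)_+$. So $\tV$ vanishes to its right. In particular $\tV=0$ for $X\geq-\ell(t)/2$ and $t\leq t_2$. As left boundary we take $X=-\rho(t)$, where
$$\rho(t)=\ell(t)\Big(\al^{-8}-\int_0^t\frac{\epsilon+h}{\ell}\Big).$$
Then $\frac12\al^{-8}\ell\leq\rho\leq\al^{-8}\ell\leq\al^{12}$ for $t\leq t_2$, and $-\rho'=a_+\rho+\epsilon+h$. On the strip we use the norm
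$$\|\phi\|_t^2=\sum_{k=0}^2h^{2k-3}\|\pa_X^k\phi\|^2_{L^2(-\rho,0)} .$$
By scaling and Sobolev's inequality,
$$\|\pa_X\phi\|_{L^\infty}+h^{-1}\|\phi\|_{L^\infty}\lesssim\|\phi\|_t,\qquad\|\phi\phi'\|_t\lesssim h\|\phi\|_t\|\phi'\|_t .$$
By \eqref{4.5}, $\|W\|_t+h\|\pa_XW\|_t\lesssim G$.

\underline{\it Step 2: The error equations.} Let $\Delta=\tV-(W_1,W_2,0,0)$ and $\Delta'=(\Delta_3,\Delta_4)$. We have $\Delta(0)=0$, and we make the bootstrap assumption $\|\Delta\|_t\leq G$. Subtracting \eqref{4.3} from the equations for $\tV$ gives
\begin{equation}\label{4.15}
\begin{gathered}
D_1\Delta_1-a\Delta_1=\tfrac12\Delta_2+f_1,\qquad \pa_t\Delta_2=-\tfrac12\Delta_1+\tfrac12\Delta_3,\\
\|D_3\Delta_3\|_t+\|D_4\Delta_4\|_t\lesssim G .
\end{gathered}
\end{equation}
The operators $D_j$ are those of the solution $U$, and
\begin{align*}
f_1={}&-(b-b^0)\pa_XW_1-(b^0+aX)\pa_XW_1-\big[(b-b^0)\pa_XV_1^0+a\tV_1\big]\\
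&-\tfrac12\Delta_4-\tfrac\gamma2(\tV_1-\tV_3).
\end{align*}
The first term has norm $O(G^2)$. By \eqref{4.14}, the second has norm $O((\epsilon/h+\al^{13})G)$. Since $b-b^0=\tV_1+\tV_3+O(\al^{13}G)$ in norm, the bracket equals $-a\Delta_3+O(\al^{13}G)$. Thus
$$\|f_1\|_t\lesssim\iota G+\|\Delta'\|_t,\qquad\iota:=G+\gamma+\epsilon/h+\al^{12}.$$

\underline{\it Step 3: The energy estimate.} Define
$$\mathcal E=\sum_{k=0}^2h^{2k-3}\int_{-\rho}^0\Big(|\pa_X^k\Delta_1|^2+|\pa_X^k\Delta_2|^2+(2+\al^{-12}X)|\pa_X^k\Delta'|^2\Big)dX .$$
Then $\mathcal E\approx\|\Delta\|_t^2$. There is no boundary term at $X=0$. The one at $X=-\rho$ has the good sign, because $|b-b^0|\lesssim hG\ll h$ and so $-\rho'\geq b_+$.

The coupling of $\Delta_1$ and $\Delta_2$ is skew. Since $\pa_Xb=-a+O(\iota)$, the left side of the first equation in \eqref{4.15} gives $\int|\pa_X^k\Delta_1|^2$ the growth rate $(2k+1)a+O(\iota)$. For $k=2$ there is also the term $\pa_X^2b\,\pa_X\Delta_1$, which contributes $O(\iota G^2)$ to $\mathcal E'$. The weight $h^{2k-3}$ grows at the rate $(3-2k)a_+$, and
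$$(2k+1)a+(3-2k)a_+\leq4a_+,\qquad(3-2k)a_+\leq4a_+ .$$
Finally, $\Delta'$ moves to the left with speed close to $2$, so its weight produces a strong damping. Altogether,
$$\mathcal E'\leq4a_+\mathcal E+C\iota G^2+CG\|\Delta'\|_t-\al^{-12}\|\Delta'\|_t^2\leq4a_+\mathcal E+C\iota G^2 .$$
But $(G^2)'=4a_+G^2$. By \eqref{4.13}, therefore,
$$\mathcal E/G^2\lesssim\int_0^{t_2}\iota\,dt\lesssim\al^{4\eta}.$$
This closes the bootstrap and gives $\|\Delta\|_{t_2}\lesssim\al^{1+7\eta}$. The proposition follows from \eqref{4.5} and \eqref{4.6}.
\end{proof}

\subsection{Wave breaking}
We now work in the region
$$\Omega=\{t_2\leq t\leq T_1,\ -\rho_1/2+4Z(t-t_2)\leq X\leq\rho_1\}.$$
Note that $ZT_1\ll\rho_1$. The pump vanishes in $\Omega$, so \eqref{4.11} gives
\begin{equation}\label{4.16}
b^0=Z+O(\ell_1),\qquad|\pa_XV^0|\lesssim\al^{30}\qquad\text{in }\Omega .
\end{equation}
In particular $\tV=0$ for $X\geq2Z(t-t_2)$. Let $P$ be the vector of Lemma \ref{lem2.2} for the solution $U$.

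\begin{prop}\label{prop4.2}
In $\Omega$ one has $|\tV|\leq\ell_1$. Along any arc of an $i$-characteristic in $\Omega$,
\begin{equation}\label{4.17}
P_i(t'')-P_i(t')=-\int_{t'}^{t''}(k_iP_i^2+\gamma_iP_i)\,dt+O(\al^3).
\end{equation}
\end{prop}
\begin{proof}
We argue by continuity in time, assuming that
\begin{equation}\label{4.18}
|\tV|\leq\ell_1,\qquad P_j\leq1\quad(1\leq j\leq4).
\end{equation}
No lower bound on $P_j$ is assumed. Under \eqref{4.18} the four speeds are
$$(Z,\,0,\,-2-Z,\,-2)+O(\ell_1).$$
Hence backward characteristics remain in $\Omega$ until they reach $t=t_2$ or $X=\rho_1$. Also $|D_j\tV_j|\lesssim|\tV|$, by \eqref{2.4} and \eqref{4.16}.

\underline{\it Step 1: Decoupling.} For $j\neq i$, integrate the identity
$$(\lambda_i-\lambda_j)\pa_X\tV_j=D_i\tV_j-D_j\tV_j$$
along an arc of an $i$-characteristic. The right side contributes $O(\ell_1T_1)$. The factor $\lambda_i-\lambda_j$ is a constant of modulus at least $Z$, plus $O(\ell_1)$. Moreover $P_j=\pm(1+O(Z))\pa_X\tV_j+O(\al^{30})$. Since $\ell_1/Z\approx\al^5$, we obtain
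$$\Big|\int P_j\,dt\Big|\lesssim\al^5\Big(T_1+\int|P_j|\,dt\Big).$$
The bound $P_j\leq1$ gives $\int|P_j|\leq2T_1+|\int P_j|$. It follows that $\int|P_j|\lesssim T_1$ and $|\int P_j|\lesssim\al^3$. Now \eqref{2.6} yields \eqref{4.17}.

We have $|P|\lesssim\al$ on $t=t_2$ and on $X=\rho_1$. The integrand in \eqref{4.17} is nonnegative wherever $P_i\geq0$. Therefore $P_i\leq C\al$, which improves the second assumption in \eqref{4.18}.

\underline{\it Step 2: The amplitude.} Write $(\tilde v,\tilde u,\tilde z,\tilde y)=U-U^0$ and $\tilde\sigma=\sigma(z)-\sigma(z^0)$. The relative energy
$$\mathcal H=\tfrac12(\tilde v^2+\tilde u^2+\tilde y^2)+\int_{z^0}^z(\sigma-\sigma(z^0))\approx|\tV|^2$$
satisfies
$$(\pa_t-\pa_X)\mathcal H-\pa_X(\tilde u\tilde v+\tilde y\tilde\sigma)+\gamma\tilde y^2=(\tilde\sigma-\sigma'(z^0)\tilde z)\,y_X^0 .$$
The right side is $O(\al^{30}\mathcal H)$, and $|\tilde u\tilde v+\tilde y\tilde\sigma|\leq(1+2Z)\mathcal H$. So no relative energy enters $\Omega$ through its left edge. By \eqref{4.12}, $\|\tV(t)\|^2_{L^2}\lesssim(\al\ell_1)^3$ on each time slice of $\Omega$.

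By Step 1, each $\tV_j$ satisfies a one-sided Lipschitz bound with constant $1$. Suppose that $|\tV_j|=m\leq\ell_1$ at a point whose distance from the left edge is at least $Z$. Then $|\tV_j|\geq m/2$ on an adjacent interval of length $m/2$, and this interval lies in the slice. Hence $m\lesssim\al\ell_1$.

For an arbitrary point $(t,X)\in\Omega$, consider the set
$$\{(t',X')\in\Omega:\ \max\{t-1,t_2\}\leq t'\leq t,\ X'\geq X-2Z(t-t')\}.$$
Its base either lies on $t'=t_2$ or is at distance at least $2Z$ from the left edge. In both cases $|\tV|\lesssim\al\ell_1$ on the base. Backward characteristics do not leave this set through its left side. Integrating $|D_j\tV_j|\lesssim|\tV|$ over a time of at most $1$, we obtain $|\tV(t,X)|\lesssim\al\ell_1$. This improves the first assumption in \eqref{4.18}.
\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm2}.}}
The $1$-characteristic issuing from $(t_2,X_*)$ stays in $\Omega$ up to time $T_1$, because $|X_*|+ZT_1\ll\rho_1$. Along it, put $R=-P_1$, and let $r_0=\al^{1+6\eta}$. Propositions \ref{prop4.1} and \ref{prop4.2} give
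$$R(t)\geq2r_0+\int_{t_2}^t\Big(k_1R^2-\frac\gamma2R\Big)dt',\qquad k_1=1+O(Z).$$
Since $\gamma\leq\al^\eta r_0$, the integrand is at least $R^2/2$ as long as $R\geq r_0$. So $R\geq2r_0$ persists, and $R(t)\geq2r_0+\frac12\int_{t_2}^tR^2$. Hence $R$ becomes infinite no later than $t_2+1/r_0<T_1$, a contradiction.

At least one of the two solutions $U^0$ and $U$ therefore has lifespan at most $T_1=\al^{-1-\kappa}$. Its gradient is unbounded by the criterion recalled in Sect.~\ref{s2}. \hfill$\square$

\section{Appendix}\label{s5}
We prove Lemma \ref{lem4.1} by dispersive nonlinear geometric optics; see \cite{DR} for the general method. The free amplitudes are prescribed on the line $X=0$, and this lets us keep $z=0$ there at every order.

\underline{\it Step 1: Phases.} We may replace $g$ by its Taylor polynomial $z^2+\cdots$ of degree $M+1$. For $\mathbf u=(q,p)$, the residual of \eqref{2.2} is
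\begin{gather*}
R(\mathbf u)=\mathcal L\mathbf u-\big(0,\ \pa_Xg(\Re q)-\gamma\Re p\big),\\
\mathcal L\mathbf u=(\pa_t-\pa_X)\mathbf u-(p_X,q_X)+(0,ip).
\end{gather*}
Let $\theta=(\omega,k)$, $E_\theta=e^{i(\omega t+kX)}$ and $(\tau,Y)=(\al t,\al X)$. Then
$$\mathcal L(B(\tau,Y)E_\theta)=(iH(\theta)B+\al\mathcal L_1B)E_\theta,$$
where
$$H(\theta)=\begin{pmatrix}\omega-k&-k\\-k&\omega-k+1\end{pmatrix},\qquad\mathcal L_1=\pa_\tau-\begin{pmatrix}1&1\\1&1\end{pmatrix}\pa_Y .$$
The symmetric matrix $H(\theta)$ is singular exactly when $k=k(\omega):=\omega(\omega+1)/(2\omega+1)$. For $n\in\mathbb Z$ put
$$\theta_n=(n\nu,k(n\nu)),\qquad\mathbf e_n=(n\nu+1,n\nu),\qquad k'_n=k'(n\nu)=\frac12+\frac1{2(2n\nu+1)^2}.$$
The kernel of $H(\theta_n)$ is spanned by $\mathbf e_n$. For scalar $B$,
\begin{equation}\label{5.1}
\mathbf e_n\cdot\mathcal L_1(B\mathbf e_n)=-(2n\nu+1)^2(\pa_Y-k_n'\pa_\tau)B .
\end{equation}

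Let $\Gamma$ be the additive group generated by the $\theta_n$. Its only points at which $H$ is singular are the $\theta_n$, including $\theta_0=0$. For $n\neq0$, the rational functions $\nu\mapsto k(n\nu)$ have distinct poles. As $\nu$ is transcendental, the $\theta_n$ with $n\neq0$ are linearly independent over $\mathbb Z$. In particular,
\begin{equation}\label{5.2}
\pm\theta_l\pm\theta_n\neq\theta_j\qquad\text{if } l,n,j\neq0 .
\end{equation}

\underline{\it Step 2: Profiles.} Let $\mathcal S^m$ consist of the finite sums $\sum_{\theta\in\Gamma}B_\theta(\tau,Y)E_\theta$ with the following properties.
\begin{itemize}
\item The set of phases is independent of $\al$.
\item Each derivative of $B_\theta$ is $O(\al^m(\Lambda+|\tau|+|Y|)^C)$ on $\R^2$ for some $C$.
\item $B_\theta=0$ for $\tau\geq\Lambda+1+\max\{-Y/2,-C'Y\}$, for some $C'\geq1$.
\end{itemize}
These classes are stable under conjugation and differentiation, and $\mathcal S^m\mathcal S^{m'}\subset\mathcal S^{m+m'}$. The equation $(\pa_Y-k_n'\pa_\tau)B=F$ has the solution
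$$B(\tau,Y)=B(\tau+k'_nY,0)+\int_0^YF(\tau+k_n'(Y-Y'),Y')\,dY' .$$
Since $k_n'\geq1/2$, this formula preserves the last two properties, provided that $C'\geq k'_n$. Let $\Pi$ be the projection that keeps, for each $n$, the component along $\mathbf e_n$ of the coefficient of $E_{\theta_n}$.

Take $0\leq\chi\leq1$ with bounded derivatives, supported in $[-1,\Lambda+1]$ and equal to $1$ on $[0,\Lambda]$. The leading term is
$$\mathbf u_1=(q_1,p_1)=-\frac{i\al(1-4\nu^2)}{2\nu^2}\sum_{n=\pm1}\chi(\tau+k_n'Y)\frac{\mathbf e_n}{n\nu+1}E_{\theta_n}.$$
Put $z_1=\Re q_1$. Since $k(\nu)+k(-\nu)=-2\nu^2/(1-4\nu^2)$, we have
\begin{equation}\label{5.3}
z_1(t,0)=0,\qquad-\pa_Xz_1(t,0)=\al\chi(\al t)\cos\nu t+(\text{trace of a term in }\mathcal S^2).
\end{equation}

\underline{\it Step 3: Iteration.} For $m=1+\kappa,1+2\kappa,\dots$ we construct $\mathbf u$ such that
\begin{equation}\label{5.4}
\mathbf u-\mathbf u_1\in\mathcal S^{1+\kappa},\quad q=q_1\ \text{on}\ X=0,\quad R(\mathbf u)\in\mathcal S^m,\quad\Pi R(\mathbf u)\in\mathcal S^{m+1}.
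\end{equation}
For $m=1+\kappa$ take $\mathbf u=\mathbf u_1$. Indeed $R(\mathbf u_1)\in\mathcal S^2$, and $\Pi\mathcal L\mathbf u_1=0$ by \eqref{5.1}. The damping term and the terms of degree at least three lie in $\mathcal S^{2+\kappa}$. By \eqref{5.2}, the quadratic term contributes to $\Pi R$ only at the phase $0$, where $\pa_X$ gains a factor $\al$.

Assume \eqref{5.4} for some $m$. We add a correction $\mathbf w=\mathbf w'+\sum_nB_n\mathbf e_nE_{\theta_n}\in\mathcal S^m$, where $\mathbf w'$ solves $iH\mathbf w'=-(1-\Pi)R(\mathbf u)$ phase by phase. Let $w$ be the first component of $\mathbf w$. Since $m\geq1+\kappa$ and $\gamma\leq\al^{1+\kappa}$,
\begin{equation}\label{5.5}
R(\mathbf u+\mathbf w)=\Pi R(\mathbf u)+\al\mathcal L_1\mathbf w-\big(0,2\pa_X(z_1\Re w)\big)\quad\text{modulo }\mathcal S^{m+1+\kappa}.
\end{equation}
The right side belongs to $\mathcal S^{m+1}$. We require its image under $\Pi$ to lie in $\mathcal S^{m+2}$. By \eqref{5.1}, this amounts to transport equations for finitely many $B_n$, with sources of order $\al^m$.

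This system is triangular. In the equation for $B_0$ the last term of \eqref{5.5} can be dropped, because $\pa_X$ gains a factor $\al$. In the equation for $B_n$ with $n\neq0$, that term involves only $\mathbf w'$ and $B_0$, by \eqref{5.2}.

On $X=0$ every $E_\theta$ reduces to some $e^{in\nu t}$, and the first component of $\mathbf e_n$ is nonzero. We can therefore choose the values $B_n(\tau,0)$ so that $w=0$ on $X=0$. Solving first for $B_0$ and then for the other $B_n$, we obtain \eqref{5.4} with $m+\kappa$ in place of $m$.

We stop when $m>M$, and let $U^p$ be the real form of $\mathbf u$. For $t\geq0$ and $X\geq-2\al^{-3/4}$, the support condition in $\mathcal S^m$ gives the support stated in Lemma \ref{lem4.1}. On that support $|\tau|+|Y|\lesssim\Lambda$, so $\mathbf u-\mathbf u_1=O(\al^{1+\eta})$ in every $C^k$. This proves (i), with $C_k$ determined by $\mathbf u_1$ alone. Property (ii) follows from \eqref{5.3} and \eqref{5.4}. Finally, $a(t)-\al\chi(\al t)\cos\nu t$ is a finite sum of terms $B(\al t)e^{in\nu t}$ with $|B|+|B'|\lesssim\al^{1+\eta}$, which gives (iii). \hfill$\square$

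\begin{thebibliography}{99}
\bibitem{C} W. Chen, Large time intrinsic growth and asymptotic behavior for the classical Timoshenko system, arXiv:2606.00623.
\bibitem{D} J.-M. Delort, Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{34} (2001); erratum, \textbf{39} (2006).
\bibitem{DR} P. Donnat and J. Rauch, Dispersive nonlinear geometric optics, \textit{J. Math. Phys.} \textbf{38} (1997).
\bibitem{GHZ} Y. Guo, L. Han and J. Zhang, Absence of shocks for one dimensional Euler--Poisson system, \textit{Arch. Ration. Mech. Anal.} \textbf{223} (2017).
\bibitem{HIT} H. Huang, M. Ifrim and D. Tataru, Enhanced lifespan bounds for 1D quasilinear Klein--Gordon flows, arXiv:2602.08055.
\bibitem{IHK} K. Ide, K. Haramoto and S. Kawashima, Decay property of regularity-loss type for dissipative Timoshenko system, \textit{Math. Models Methods Appl. Sci.} \textbf{18} (2008).
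\bibitem{IK} K. Ide and S. Kawashima, Decay property of regularity-loss type and nonlinear effects for dissipative Timoshenko system, \textit{Math. Models Methods Appl. Sci.} \textbf{18} (2008).
\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schr\"odinger flow, arXiv:2306.00570.
\bibitem{J} F. John, Formation of singularities in one-dimensional nonlinear wave propagation, \textit{Comm. Pure Appl. Math.} \textbf{27} (1974).
\bibitem{K} T. Kato, On the adiabatic theorem of quantum mechanics, \textit{J. Phys. Soc. Japan} \textbf{5} (1950).
\bibitem{LMMT} B. Langella, A. Maspero, F. Murgante and S. Terracina, Transfer of energy for pure-gravity water waves with constant vorticity, arXiv:2604.08343.
\bibitem{L} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \textit{J. Math. Phys.} \textbf{5} (1964).
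\bibitem{M} A. Majda, \textit{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{MM} A. Maspero and F. Murgante, One dimensional energy cascades in a fractional quasilinear NLS, arXiv:2408.01097.
\bibitem{MXK} N. Mori, J. Xu and S. Kawashima, Global existence and optimal decay rates for the Timoshenko system: the case of equal wave speeds, \textit{J. Differential Equations} \textbf{258} (2015).
\bibitem{UDK} Y. Ueda, R. Duan and S. Kawashima, Decay structure for symmetric hyperbolic systems with non-symmetric relaxation and its application, \textit{Arch. Ration. Mech. Anal.} \textbf{205} (2012).
\bibitem{XMK} J. Xu, N. Mori and S. Kawashima, Global existence and minimal decay regularity for the Timoshenko system: the case of non-equal wave speeds, arXiv:1503.06291.
\end{thebibliography}
\end{document}
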